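\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Charge transport over exponentially long distances in a nonlinear,
three--dimensional DNA model with disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that broad, suitably launched polarons travel exponentially long
distances in the helical tight--binding model of DNA with radial and twist
coupling. In the ordered chain a polaron of width $1/\eps$ keeps its shape
and velocity along $\exp(c/\eps)$ base pairs. With weak diagonal and
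structural disorder, of relative size $\delta$, mobility has an energy
threshold, which we locate up to an exponentially small error. Below it the
polaron is blocked forever. Above it the polaron can cross
$\exp(c/\sqrt{\delta})$ base pairs, whatever the sequence. For random
on--site energies the threshold is obtained in closed form. The proofs rest
on an adiabatic invariant of the linearized system which requires neither
dispersion nor non--resonance conditions.
\end{abstract}

\section{Introduction}

Whether DNA can carry a charge across many base pairs matters both for its
chemistry in the cell and for its use in nanoscale circuits. Archilla,
Hennig and Agarwal~\cite{AHA,HAA} proposed as carriers the polarons of a
helical tight--binding model. In their simulations polarons move uniformly
in the ordered chain, and still move with on--site disorder up to
$\Delta E\approx0.05$ or structural disorder up to $10\%$. Later simulations
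dealt with twist polarons and single inhomogeneities~\cite{Palmero}. They
leave open how far a polaron can go and what fixes the admissible disorder.

The closest analytical results concern the nonlinear Schr\"odinger equation.
On an ordered lattice of step $\eps$, Bernier and Faou~\cite{BF} control
moving solitons for times of about $\eps^{-2}$, and remark that
exponentially long times are expected~\cite{OB}. In the continuum, solitons
in slowly varying potentials, random or not, are controlled for times given
by a power of the small parameter~\cite{FGJS,AS}. Bambusi and
Maspero~\cite{BM} reach any power, in three dimensions and for a rapidly
decaying potential, using the dispersion of the radiation. Perturbed inverse
scattering suggests that disorder slows a heavy soliton very
little~\cite{Kivshar,Garnier}. In the opposite regime of weak hopping and
weak nonlinearity, localization is known to last longer than any
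power~\cite{Mi}.

General Hamiltonian systems with a ratio $u\ll1$ of time scales have slow
manifolds which are invariant up to $\exp(-c/u)$~\cite{MacKay,KW}. With many
fast modes, however, the stability time obtained in Ref.~\cite{KW} is
$u^{-2}$. MacKay~\cite{MacKay} proposed to go further by means of a definite
adiabatic invariant. Such an invariant is available when the fast motion has
a single frequency~\cite{GL,BH}.

In this work we construct one for an arbitrary positive spectrum. We use it
to prove transport over exponentially long distances in the model of
Ref.~\cite{AHA}, with and without disorder, and to find the mobility
threshold. The results also hold for the discrete nonlinear Schr\"odinger
equation, where they give the time scale expected in Ref.~\cite{BF} for data
exponentially close to the travelling profile.

\section{Model}

Let $c_n$ be the electronic amplitude at base pair $n$, with
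$\sum|c_n|^2=1$, $r_n$ the radial stretching and $\theta_n$ the excess twist
between pairs $n-1$ and $n$. The scaled equations of Ref.~\cite{AHA} derive
from the energy
\begin{equation}
\mathcal H=\sum_{n\in\mathbb Z}\Big[(E_n^0+k r_n)|c_n|^2-(1-\alpha d_n)B_n
+\frac{\dot r_n^2+r_n^2}{2}
+\frac{\dot\theta_n^2+\Omega^2\theta_n^2}{2V}\Big],
\end{equation}
where $B_n=2\re(c_n^*c_{n-1})$, $d_n=a_0(r_n+r_{n-1})+b_0\theta_n$ and
$k,\alpha\ge0$. The helix enters through $a_0=R_0(1-\cos\theta_0)/l_0$ and
$b_0=R_0^2\sin\theta_0/l_0$, where $R_0$, $l_0$ and $\theta_0=36^\circ$ are
its equilibrium parameters. The lattice obeys Newton's equations and
$\ii\tau\dot c_n=\partial\mathcal H/\partial c_n^*$.

Our small parameter is the inverse polaron width $\eps$, defined by
\begin{equation}
g_1=\frac{k+4\alpha a_0}{\sqrt\eps},\qquad
g_2=\frac{2\alpha b_0\sqrt V}{\Omega\sqrt\eps},\qquad g_1^2+g_2^2=4 .
\end{equation}
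We take $x=\eps n$ as the position and introduce $z=(\psi,\phi_1,\phi_2)$,
with
\[
\psi_n=\eps^{-1/2}c_n,\quad \phi_{1,n}=\eps^{-3/2}(r_n+\ii\dot r_n),\quad
\phi_{2,n}=\eps^{-3/2}V^{-1/2}(\Omega\theta_n+\ii\dot\theta_n).
\]
From now on the time is $\eps^2t/\tau$ and $B_n$ is formed with $\psi$. Put
$(a,b)=\eps\re\sum a_n^*b_n$, $(D\psi)_n=(\psi_n-\psi_{n-1})/\eps$ and
$N(z)=(\psi,\psi)$. The scaled energy $H=\eps^{-2}(\mathcal H+2N)$ is
\begin{equation}\label{eq:H}
H=(D\psi,D\psi)+\sum_{j=1}^2\Big[\tfrac12(\phi_j,\phi_j)
+(\phi_j,G_j(\psi))\Big]+W(z),
\end{equation}
where $G_{1,n}=\eps^{-1/2}[k|\psi_n|^2+\alpha a_0(B_n+B_{n+1})]$,
$G_{2,n}=g_2B_n/2$, and $W$ contains the disorder.

We use the real scalar product $\la\cdot,\cdot\ra$ with norm
$\|z\|^2=(\psi,\psi)+(D\psi,D\psi)+\sum_j(\phi_j,\phi_j)$. Up to a uniform
phase of $\psi$, the dynamical equations are
\begin{equation}\label{eq:dyn}
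J\dot z=\nabla H(z),\qquad
\la Jz,\tilde z\ra=2(\ii\psi,\tilde\psi)
+\sum_j\omega_j^{-1}(\ii\phi_j,\tilde\phi_j),
\end{equation}
with $\omega_1=\tau/\eps^2$ and $\omega_2=\tau\Omega/\eps^2$. They conserve
$H$ and $N$. Adding a function of $N$ to $H$ only changes the phase of
$\psi$.

Throughout, $\tau,\Omega,V,a_0,b_0$ are fixed and $\eps$ is small enough.
The positive constants $c$ and $C$ depend neither on $\eps$ nor on the
sequence. The operator $J$ is skew, and
\begin{equation}\label{eq:J}
\|J\|\le C,\qquad \|J^{-1}\|\le C\eps^{-2}.
\end{equation}
Since $\sup|\psi_n|\le C\|z\|$, the multilinear forms in $H-W$ are bounded
uniformly in $\eps$. Replacing $G_j$ by $g_j|\psi|^2$ changes them by
$O(\eps)$.

Diagonal disorder contributes $\eps^{-1}\sum E_n^0|\psi_n|^2$ to $W$.
Structural disorder makes $a_0$ and $b_0$ depend on the site, which
contributes a cubic term. We define the size $\delta$ of the disorder as the
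sum of the norms of the quadratic and cubic parts of $W$. If
$|E^0_n|\le\Delta E$ and the relative changes of $a_0,b_0$ are at most
$\Delta$, then
\begin{equation}
\delta\le C(\Delta E/\eps^2+\Delta).
\end{equation}
Static changes of the transfer integrals can be included and count like
$\Delta E$.

For oscillating $E_n^0$ there is a better bound. Divide the chain into
blocks of $\lfloor1/\eps\rfloor$ sites, and let $s_0$ bound the partial sums
of $E_n^0$ within each block. Summation by parts gives, for $\rho_n\ge0$,
\begin{equation}\label{eq:abel}
\Big|\sum_{\rm block}E_n^0\rho_n\Big|
\le Cs_0\sum_{\rm block}\big(\eps\rho_n+|\rho_n-\rho_{n-1}|\big).
\end{equation}
Taking $\rho=|\psi|^2$, the diagonal contribution to $\delta$ is at most
$Cs_0/\eps$.

\section{Stationary states}

Let $f(x)=2^{-1/2}\operatorname{sech}x$, so that $f''=f-4f^3$ and
$\int f^2=1$. For $\xi=(X,\gamma)$ let $S(\xi)$ be the restriction to the
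lattice of
\[
\big(\ee^{\ii\gamma}f(x-X),\,-g_1f^2(x-X),\,-g_2f^2(x-X)\big).
\]
Put $e_1=\partial_XS$ and $e_2=\partial_\gamma S$, and write $w\perp e$ if
$\la e_1,w\ra=\la e_2,w\ra=0$. By the implicit function theorem, a state
close to this surface has a unique representation $z=S(\xi_c)+w$ with $w$
small and $w\perp e(\xi_c)$. The map $z\mapsto\xi_c=(X_c,\gamma_c)$ has
bounded derivatives. We call $z$ a \emph{polaron} with \emph{centre} $X_c$
if $N(z)=1$ and $\|w\|$ is less than a small fixed constant.

We suppose that $\delta$ is small. When $\xi$ is complex we complexify the
real space of states and extend $\la\cdot,\cdot\ra$ bilinearly.

\begin{lemma}\label{lem:hess}
For a large fixed $\lambda$, the function $K_1=H+N+\lambda(N-1)^2/2$
satisfies $\nabla K_1(S)=O(\eps+\delta)$ for $|\im\xi|\le1$. For real $\xi$
and $w\perp e$, $\la w,K_1''(S)w\ra\ge c\|w\|^2$.
\end{lemma}

\begin{proof}
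The first claim follows from $f''=f-4f^3$ and Taylor's formula. For the
second, take $\gamma=0$ and $w=(a+\ii b,\varphi_1,\varphi_2)$, centre $f$ at
$X$, and interpolate $a,b$ linearly. Completing squares, the Hessian is, up
to $O(\eps+\delta)\|w\|^2$,
\[
2\int(aL_+a+bL_-b)+4\lambda\Big(\int fa\Big)^2
+\sum_j(\varphi_j+2g_jfa,\varphi_j+2g_jfa),
\]
with $L_+=-\partial_x^2+1-12f^2$ and $L_-=-\partial_x^2+1-4f^2$. We have
$L_+f'=L_-f=0$. Moreover $L_+$ is coercive in $H^1$ on $\{f,f'\}^\perp$, and
$L_-$ on $\{f\}^\perp$~\cite{Weinstein}. For large $\lambda$ the first two
terms therefore control $a$ modulo $f'$ and $b$ modulo $f$. The last term is
unchanged by adding multiples of $e_1,e_2$ to $w$. Thus the sum controls the
squared distance from $w$ to their span, up to $O(\eps)\|w\|^2$.
\end{proof}

We now relax the polaron while keeping its centre fixed.

\begin{lemma}\label{lem:Y}
In a fixed strip $|\im\xi|<4r$ there are analytic functions
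$Y(\xi)=S+O(\eps+\delta)$, $\nu(X)=O(\eps+\delta)$ and $\beta(X)$ such that
\begin{equation}\label{eq:Y}
\nabla K_1(Y)+\nu\nabla N(Y)=\beta\cdot e,\qquad N(Y)=1,\qquad Y-S\perp e .
\end{equation}
Put $U(X)=H(Y(\xi))$. Then $|\beta|\le C|U'|$, and there are constants
$U_0,\nu_0$, independent of $W$, such that $U-U_0$ and $\nu-\nu_0$ are
$O(\delta+\ee^{-c/\eps})$. More precisely,
\begin{equation}\label{eq:U}
U(X)=U_0+W(S(\xi))+O(\delta^2+\eps\delta+\ee^{-c/\eps}).
\end{equation}
Every polaron satisfies
\begin{equation}\label{eq:valley}
H(z)\ge U(X_c)+c\,\|z-Y(\xi_c)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The vector $\nabla N(S)$ has norm at least $c$ and is orthogonal to $e$ up
to $O(\eps)$. By Lemma~\ref{lem:hess}, the linearization of
Eq.~(\ref{eq:Y}) at $(S,0,0)$ has a uniformly bounded inverse for real
$\xi$, and hence in a narrow strip. The contraction principle gives a
solution, analytic in $\xi$ and $W$ and covariant under phase rotations.
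Pairing Eq.~(\ref{eq:Y}) with $\partial_\xi Y=e+O(\eps+\delta)$ gives
$\la\beta\cdot e,\partial_\xi Y\ra=(U',0)$, so $|\beta|\le C|U'|$.

If $W=0$, uniqueness shows that $U$ and $\nu$ have period $\eps$. Being
bounded and analytic in a strip, they differ from their means $U_0,\nu_0$ by
$O(\ee^{-c/\eps})$ in a narrower one. Switching on $W$ changes them by
$O(\delta)$. As $Y$ is a critical point under constraints which do not
depend on $W$, the derivative of $U$ along the path $sW$, $0\le s\le1$, is
$W(Y)$. This gives Eq.~(\ref{eq:U}).

Finally, $K_1+\nu N$ is uniformly convex near $S$ on the plane
$z-S\perp e$, and $Y$ is its critical point there. Restriction to $N=1$
gives Eq.~(\ref{eq:valley}).
\end{proof}

At the critical points of $U$, $Y$ is an exact stationary state. In the
ordered chain $U$ is the Peierls--Nabarro potential, whose exponential
smallness is known for the discrete nonlinear Schr\"odinger
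equation~\cite{JW}.

\section{Charge transport}

\subsection{Range and threshold}

In the ordered chain a polaron can be given any bounded scaled velocity.

\begin{theorem}\label{thm:ord}
Let $W=0$ and fix $v_0>0$. For $|v|\le v_0$ there is a profile $Z_v(x)$,
with $N(Z_v)=1$ and within $O(\eps)$ of
$S_v=(\ee^{\ii vx/2}f,-g_1f^2,-g_2f^2)$, with the following property.
Suppose that $N(z(0))=1$ and
\[
\|z(0)-Z_v\|\le\eta,\qquad \ee^{-c/\eps}\le\eta\le c\eps^2 .
\]
Then for $0\le t\le c\eps^2/\eta$ the state $z(t)$ is, up to the phase of
$\psi$, within $C\eta$ of $Z_v(x-X(t))$, where $|\dot X-v|\le C\eta$. The
constants may depend on $v_0$.
\end{theorem}

With disorder we consider slow polarons. Their velocity scale is any number
$u$ such that
\begin{equation}\label{eq:u}
\delta+\ee^{-c/\eps}\le u^2,\qquad u\,|\ln\eps|\le c .
\end{equation}

\begin{theorem}\label{thm:dis}
Assume Eq.~(\ref{eq:u}). Let $I=[X_0,X_0+\ell]$ with
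$1\le\ell\le\ee^{c/u}$, and let $U_*$ be the maximum of $U$ on
$[X_0-2,X_0+\ell+2]$. Let $E\le U_0+u^2$.

(i) A polaron of energy $E$ stays within $Cu$ of $Y(\xi_c(t))$ for all
times. If $E<\max_IU$, it never crosses $I$.

(ii) If $h=E-U_*\ge\ee^{-c/u}$, there is a polaron $z_*$ with energy $E$ and
centre $X_0$ such that every solution with $N=1$ and
$\|z(0)-z_*\|\le\eps^3h/\ell$ reaches $X_c=X_0+\ell$. Until it does,
$\dot X_c\ge c\sqrt h$ and
\begin{equation}\label{eq:law}
\tfrac12m\dot X_c^2+U(X_c)=E+O(u^3+\eps u^2),\qquad
m=\frac12+\frac4{15}\sum_j\frac{g_j^2}{\omega_j^2}.
\end{equation}
\end{theorem}

The constants in Theorem~\ref{thm:dis} are uniform for
$c\le\omega_j\le C\eps^{-2}$, since only Eq.~(\ref{eq:J}) is used. The
lattice may therefore carry a finite part of the mass $m$.

If $\ee^{-c/\eps}\le\delta\le c/\ln^2\eps$, the choice $u^2=C\delta$,
$E=U_0+u^2$ lies above all barriers. Hence \emph{every} such sequence can be
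crossed over $\exp(c/\sqrt\delta)$ polaron widths. The error in
Eq.~(\ref{eq:law}) does not grow with the distance. For random sequences the
threshold is explicit.

\begin{corollary}\label{cor}
Let $E_n^0$, $1\le n\le\mathcal N$, be independent and uniform in
$[-\Delta E,\Delta E]$, with no other disorder. Let $\eps\to0$ with
$\Delta E=\eps^b$, for a fixed $b\in(3/2,4]$. Put
$\sigma=\Delta E\,\eps^{-3/2}$ and $\ell=\eps\mathcal N$, and suppose that
$\ell\to\infty$ and $\ln\ell=o(\sigma^{-2/5})$. Define
\begin{equation}\label{eq:Ec}
\mathcal E_c=\frac{\Delta E}{3}\sqrt{2\eps\ln(\eps\mathcal N)} ,
\end{equation}
and measure the unscaled energy $\mathcal H$ from the value $\eps^2U_0-2$ of
the ordered polaron at rest. For each fixed $\vartheta\in(0,1)$, with
probability tending to one, no polaron of energy at most
$(1-\vartheta)\mathcal E_c$ ever crosses the segment, while
Theorem~\ref{thm:dis}(ii) applies to the whole segment at the energy
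$(1+\vartheta)\mathcal E_c$.
\end{corollary}

The three results and their proofs also hold for the discrete nonlinear
Schr\"odinger equation. One omits the $\phi_j$, replaces the sum in
Eq.~(\ref{eq:H}) by $-2(|\psi|^2,|\psi|^2)$, and takes $m=1/2$.

The rest of this section proves Theorem~\ref{thm:dis} and
Corollary~\ref{cor}, using a linear estimate derived in
Sec.~\ref{sub:linear}. Theorem~\ref{thm:ord} is proved in
Sec.~\ref{sub:tail}.

\subsection{Moving polarons}\label{sub:moving}

Put $K=K_1+\nu_0N$ and $L_Y=K''(Y)$. By Lemma~\ref{lem:Y} and Cauchy's
estimates, after reducing $r$, the quantities $U'$, $U''$, $\nabla K(Y)$ and
$L_Y\partial_\xi Y$ are $O(u^2)$. For every phase--covariant family,
\begin{equation}\label{eq:gauge}
J\partial_\gamma z=-\nabla N(z).
\end{equation}
Since $N(Y)=1$, it follows that $\la J\partial_aY,\partial_bY\ra=0$, where
$a,b\in\{1,2\}$ label the components of $\xi$.

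Define $\Gamma_a\perp e$ by requiring that $L_Y\Gamma_a-J\partial_aY$ lie in
the span of $e$. Pairing with $\partial_bY$ shows that
\begin{equation}\label{eq:Gamma}
L_Y\Gamma_a=J\partial_aY+O(u^2).
\end{equation}
The electronic component of the right side gives $\|\Gamma p\|\ge c|p|$ for
real $\xi$ and $p\in\mathbb R^2$. Hence the matrix
$M_{ab}=\la\Gamma_a,L_Y\Gamma_b\ra=\la\Gamma_a,J\partial_bY\ra$ is uniformly
positive for real $\xi$.

The operator
\begin{equation}
\mathcal L(y,F)=L_Yy-J\Gamma F,\qquad y\perp e,\quad F\in\mathbb C^2,
\end{equation}
has a uniformly bounded inverse if $r$ is small. Indeed, its projection on
$e^\perp$ determines $y$ in terms of $F$, and its pairing with
$\partial_bY$ is $(MF)_b+O(u^2)\|y\|$.

Let $\zeta=(\xi,p)$, and let $\mathcal D_s$ be the complex domain
$|\im\xi|<sr$, $|p|<s\Lambda u$, where $\Lambda$ is a large constant. The
next step is the usual optimal truncation of a slow
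manifold~\cite{MacKay,KW}.

\begin{lemma}\label{lem:slow}
On $\mathcal D_3$ there are a phase--covariant family $Z=Y+\Gamma p+y$, with
$y\perp e$, and a vector field $\F=(p,F)$. Both are analytic, and real for
real $\zeta$, and $y,F=O(u^2)$. The residual
\begin{equation}\label{eq:R}
R=J\,\partial_\zeta Z\,\F-\nabla K(Z)
\end{equation}
and its first derivatives are bounded on $\mathcal D_2$ by
$\kappa=\ee^{-c_1/u}$, for some $c_1>0$.
\end{lemma}

\begin{proof}
Start from $y_0=0$, $F_0=0$, for which $R_0=O(u^2)$ by
Eq.~(\ref{eq:Gamma}). At step $j$ add
$(\Delta y,\Delta F)=\mathcal L^{-1}R_j$. Then
\begin{align*}
R_{j+1}={}&J\big(\partial_\xi\Delta y\,p+\partial_p\Delta y\,F_{j+1}
+\partial_py_j\,\Delta F\big)\\
&-\big[\nabla K(Z_{j+1})-\nabla K(Z_j)-L_Y\Delta y\big].
\end{align*}
As long as the residuals are halved at each step, $y_j$ and $F_j$ remain
$O(u^2)$ with a fixed constant. Cauchy's estimates then give
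\[
\sup_{\mathcal D_{s-d}}\|R_{j+1}\|\le\frac{Cu}{d}\sup_{\mathcal D_s}\|R_j\|.
\]
With $d=2Cu$ the residual is indeed halved, and $\lfloor1/d\rfloor$ steps
fit between $\mathcal D_4$ and $\mathcal D_3$. One more Cauchy estimate
bounds $\partial_\zeta R$.
\end{proof}

On $\mathcal D_2$ we also obtain $\partial_\xi Z=\partial_\xi Y+O(u)$,
$\partial_pZ=\Gamma+O(u)$ and $\partial^2_\zeta Z=O(1)$. Below we decrease
$c_1$ when necessary.

\subsection{Stability of the motion}\label{sub:stab}

If a polaron has $H\le U_0+2u^2$, Eq.~(\ref{eq:valley}) gives
\begin{equation}\label{eq:trap}
\|z-Y(\xi_c)\|\le Cu,\qquad U(X_c)\le H(z).
\end{equation}
By continuity it remains a polaron and satisfies these bounds for all times.
This proves Theorem~\ref{thm:dis}(i). Energy conservation alone does not
prevent the kinetic energy from turning into radiation. The next lemma does.

\begin{lemma}\label{lem:stab}
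Let $\sqrt\kappa\le\eta\le c\eps u^2$. Let $z(0)$ be a polaron with
$H\le U_0+2u^2$, within $\eta$ of $Z(\zeta_0)$ for a real
$\zeta_0\in\mathcal D_1$. Then for $0\le t\le c\eps^3/\eta$ we have
$z=Z(\zeta(t))+w$ with $\|w\|\le C\eta/\eps$. Here $\zeta(t)$ is a real
$C^1$ path in $\mathcal D_1$ and $\zeta(0)=\zeta_0+O(\eta)$.
\end{lemma}

\begin{proof}
We use the flow of $K$. As in modulation theory~\cite{Weinstein,FGJS}, fix
$\zeta$ by
\begin{equation}\label{eq:orth}
\la J\partial_iZ,w\ra=0,\qquad i=1,\dots,4 .
\end{equation}
The matrix $\la J\partial_iZ,\partial_jZ\ra$ has $\xi\xi$ block $O(u)$,
$\xi p$ block $M+O(u)$ and a bounded $pp$ block, so its inverse is bounded.
The decomposition therefore exists initially, with $w=O(\eta)$, and
continues while $\|w\|\le u^2$ and $\zeta\in\mathcal D_1$. During this time
Eq.~(\ref{eq:trap}) gives $|p|\le Cu+O(u^2)$ with $C$ independent of
$\Lambda$. Thus $\zeta$ cannot leave $\mathcal D_1$ if $\Lambda$ is large.

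With $\varrho=\dot\zeta-\F(\zeta)$, the equation of motion is
\begin{equation}\label{eq:w0}
J\dot w+J\partial_\zeta Z\,\varrho=K''(Z)w-R+O(\|w\|^2).
\end{equation}
Differentiating Eq.~(\ref{eq:R}) and using Eq.~(\ref{eq:orth}), we find
\[
\la J\partial_i\partial_\zeta Z\,\F,w\ra-\la\partial_iZ,K''(Z)w\ra
=\la\partial_iR,w\ra .
\]
Consequently the time derivative of Eq.~(\ref{eq:orth}) reduces to
\[
\la\partial_iZ,J\partial_\zeta Z\,\varrho\ra
=O(|\varrho|\,\|w\|+\|w\|^2+\kappa).
\]
It follows that
\begin{equation}\label{eq:w}
J\dot w=L(\zeta)w+\Phi,\qquad |\varrho|+\|\Phi\|\le C(\|w\|^2+\kappa),
\end{equation}
where
\begin{equation}\label{eq:L}
L(\zeta)=K''(Z)+\sum_a\la J\partial_{p_a}Z,\cdot\,\ra\,J\partial_{p_a}Z .
\end{equation}
The added term vanishes on $w$, and it makes $L\ge c$ on the whole space. To
see this, write any vector as $y=b\cdot\partial_\xi Y+y^\perp$ with
$y^\perp\perp e$. Then
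$\la y,K''(Z)y\ra\ge c\|y^\perp\|^2-Cu\|y\|^2$, whereas
$\la J\partial_{p_a}Z,y\ra=-(Mb)_a+O(\|y^\perp\|+u|b|)$.

In the variables $(\xi,p/u)$ the field $\F$ and its derivative are $O(u)$.
Its orbit $\zeta_s$ through a real $\zeta\in\mathcal D_1$ thus stays in
$\mathcal D_2$ for complex $|s|\le c/u$, with
$|\partial\zeta_s/\partial\zeta|\le C/u$. We apply Lemma~\ref{lem:action}
below to $L(\zeta_s)$. It gives a quadratic form $Q_\zeta$ with
\[
c\eps^2\|w\|^2\le Q_\zeta[w]\le C\|w\|\,\|Jw\|,\qquad
|\partial_\zeta Q_\zeta[w]|\le Cu^{-2}\|w\|^2 ,
\]
whose time derivative is bounded by $\kappa\|w\|^2$ when $\varrho$ and
$\Phi$ vanish. For $Q=Q_{\zeta(t)}[w(t)]$, the chain rule and the
Cauchy--Schwarz inequality give
\begin{align*}
|\dot Q|&\le\kappa\|w\|^2+Cu^{-2}|\varrho|\,\|w\|^2
+2Q^{1/2}\,Q_\zeta[J^{-1}\Phi]^{1/2}\\
&\le C\eps^{-1}Q^{1/2}(\|w\|^2+\kappa),
\end{align*}
where we used $\|w\|\le u^2$ and Eq.~(\ref{eq:J}). Integrating,
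\[
\|w(t)\|\le C_2\Big[\frac\eta\eps
+\frac1{\eps^2}\int_0^t(\|w\|^2+\kappa)\,dt'\Big].
\]
Since $\kappa\le\eta^2$, the norm $\|w\|$ cannot reach $2C_2\eta/\eps$
before the time $c\eps^3/\eta$. This value is less than $u^2$, which closes
the argument.
\end{proof}

\subsection{Crossing the barriers}

\begin{proof}[Proof of Theorem~\ref{thm:dis}(ii)]
We first show that a member of the family cannot stop if its energy exceeds
$U_*$. Let $\zeta\in\mathcal D_1$ be real. Put $\tilde y=Z-Y$ and
$\tilde\nu=\nu_0+p_2-\nu$, both $O(u)$. Subtract Eq.~(\ref{eq:Y}) from the
expression for $\nabla K(Z)$ given by Eq.~(\ref{eq:R}). By
Eq.~(\ref{eq:gauge}),
\[
L_Y\tilde y+\tilde\nu\nabla N(Y)-J\Gamma F
=O(|p_1|+|U'|+\kappa)+O(u)(\|\tilde y\|+|\tilde\nu|+|F|).
\]
By Eq.~(\ref{eq:Gamma}) the left side is
$\mathcal L(\tilde y-\tilde\nu\Gamma_2,F)+O(u^2\tilde\nu)$. Moreover
\[
N(Z)-1=-M_{22}\tilde\nu+O(\|\tilde y-\tilde\nu\Gamma_2\|+u\|\tilde y\|).
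\]
Inverting $\mathcal L$ and absorbing the $O(u)$ terms, we obtain
\[
\|\tilde y\|\le C\big(|p_1|+|U'(X)|+|N(Z)-1|+\kappa\big).
\]
Since $\tilde y\perp e$, Eq.~(\ref{eq:Y}) also gives
$H(Z)-U(X)\le C(\|\tilde y\|^2+|N(Z)-1|)$.

Let $X$ be within distance $1$ of $I$, and let $C_3u^2$ bound $|U'|$ and
$|U''|$. Evaluating $U$ at $X+U'(X)/(C_3u^2)$ shows that
$U'(X)^2\le2C_3u^2(U_*-U(X))$. As $u$ is small, these bounds combine into
\begin{equation}\label{eq:nostop}
H(Z)\le U_*+C\big(p_1^2+|N(Z)-1|+\kappa\big).
\end{equation}

Next we compute the mass. At $\gamma=0$, with $f$ centred at $X$, the vector
\[
\big(\ii(x-X)f/2,\ \ii g_1(f^2)'/\omega_1,\ \ii g_2(f^2)'/\omega_2\big)
\]
solves Eq.~(\ref{eq:Gamma}) for $a=1$ up to $O(\eps+u^2)$, because
$L_-((x-X)f)=-2f'$. To this accuracy it equals $\Gamma_1$ modulo $e$. Using
$\int[(f^2)']^2=4/15$, we get $M_{11}=m+O(\eps+u^2)$ and
$M_{12}=O(\eps+u^2)$. Taylor's formula gives
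\begin{equation}\label{eq:taylor}
N(Z)=1-(Mp)_2+O(u^2),\quad K(Z)=K(Y)+\tfrac12\,p\cdot Mp+O(u^3).
\end{equation}

Fix $\xi=(X_0,0)$. Since $\partial N(Z)/\partial p_2=-M_{22}+O(u)$, the
condition $N(Z)=1$ defines $p_2=O(u^2+\eps u)$ continuously for
$0\le p_1\le\Lambda u/2$. At $p_1=0$, Eq.~(\ref{eq:nostop}) gives
$H(Z)\le U_*+C\kappa<E$. At the other end Eq.~(\ref{eq:valley}) gives
$H(Z)>E$ if $\Lambda$ is large. We take for $z_*$ an intermediate point with
energy $E$. By Eq.~(\ref{eq:nostop}) it has $p_1\ge c\sqrt h$.

Now put $\eta=\eps^3h/\ell$. We have $h\le Cu^2$ and $\eta\ge\ee^{-5c/u}$,
so Lemma~\ref{lem:stab} applies if the constant $c$ in the theorem is at
most $c_1/10$. Up to the time $c\ell/h$ it gives $\|w\|\le C\eps^2h$. Hence
$H(Z)=E+O(\eps^2h)$ and $N(Z)=1+O(\eps^2h)$. By Eq.~(\ref{eq:nostop}) and
continuity, $p_1\ge c\sqrt h$ while $X$ is within distance $1$ of $I$.

Finally, $\xi_c(Z(\zeta))=\xi$, and Eqs.~(\ref{eq:J}) and (\ref{eq:R}) give
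$\dot z=\partial_\zeta Z\,\F+O(\eps^{-2}(\|w\|+\kappa))$. Therefore
$\dot X_c=p_1+O(h)\ge c\sqrt h$. The end of $I$ is reached by the time
$C\ell/\sqrt h$, which is less than $c\ell/h$. Equation~(\ref{eq:law})
follows from Eq.~(\ref{eq:taylor}), since $(Mp)_2=O(u^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Hoeffding's maximal inequality~\cite{Hoeffding}, the partial sums in one
block exceed $y\,\Delta E/\sqrt\eps$ in modulus with probability at most
$2\ee^{-y^2/2}$. There are $O(\ell)$ blocks, so Eq.~(\ref{eq:abel}) gives
$\delta\le C\sigma\sqrt{\ln\ell}$ with probability tending to one. Take for
$u^2$ a large multiple of $\sigma\sqrt{\ln\ell}$. Then Eq.~(\ref{eq:u})
holds and $u\ln\ell\to0$. By Theorem~\ref{thm:dis} and Eq.~(\ref{eq:U}), it
is enough to show that the maxima of
\[
U_1(X)=\eps^{-1}\sum_nE_n^0f^2(\eps n-X)
\]
on $[0,\ell]$ and on $[-2,\ell+2]$ are both
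$(1+o(1))(\sigma/3)\sqrt{2\ln\ell}$ in probability.

The summands are independent, centred and $O(\sigma\sqrt\eps)$. Since
$\int f^4=1/3$, the variance is at most $(1+o(1))\sigma^2/9$, with equality
far inside the segment. We use Kolmogorov's exponential
bounds~\cite{Stout}: a sum of independent centred terms bounded by $a$, with
total variance $1$, exceeds $y$ with probability $\exp[-(1+o(1))y^2/2]$ when
$y\to\infty$ and $ay\to0$. They apply because $\eps\ln\ell\to0$. For fixed
$s>0$, the level $s(\sigma/3)\sqrt{2\ln\ell}$ is thus exceeded with
probability at most $\ell^{-s^2+o(1)}$, again with equality far inside.

For $s>1$, take a union bound over a grid of step $1/\ln\ell$. Between grid
points $U_1$ varies by $o(\sigma)$, since $|U_1'|\le C\delta$. For $s<1$,
take interior points at mutual distance $2\ln\ell$ and keep in each sum the
terms with $|\eps n-X|<\ln\ell$. By Eq.~(\ref{eq:abel}) the omitted parts
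are $o(\sigma)$. This gives $\ell^{1-o(1)}$ independent trials, and at least
one exceeds the level with probability tending to one.
\end{proof}

\section{Linear and tail analysis}

\subsection{The linear system}\label{sub:linear}

The energy of the radiation is not conserved, because the linearized system
depends on time. Gronwall's inequality only bounds its growth by
$\exp(Cut)$. We use instead its total action, which for a frozen system is
the sum over the modes of energy divided by frequency. Its conservation
requires only a gap between positive and negative frequencies, as in
exponentially accurate adiabatic theory~\cite{Nenciu}. We define it by a
truncated Hilbert transform in time, which avoids any diagonalization.

\begin{lemma}\label{lem:action}
Let $J$ be a bounded, invertible, skew operator on a real Hilbert space. Let
$L(s)$ be analytic and bounded for $|s|\le c_0/u$, and symmetric with
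$L(s)\ge c_0$ for real $s$. Let $w(s)$ solve $J\dot w=L(s)w$ with $w(0)=w$.
For small $u$ there is a cutoff function $\chi$ such that
\begin{equation}\label{eq:Q}
Q[w]=\int\chi(s)\,\la Jw(s),w\ra\,\frac{ds}{s}
\end{equation}
has the following properties.

(a) $c\|w\|^2/\|J^{-1}\|\le Q[w]\le C\|w\|\,\|Jw\|$.

(b) If $Q_t$ is built from $L(t+\cdot)$, then
$|\frac{d}{dt}Q_t[w(t)]|\le\ee^{-c/u}\|w\|^2$ at $t=0$.

(c) Replacing $L$ by another such family $\tilde L$ changes $Q[w]$ by at
most $Cu^{-1}\sup_s\|L(s)-\tilde L(s)\|\,\|w\|^2$.

\noindent
The constants depend only on $c_0$ and on the bounds for $\|J\|$ and
$\|L\|$. The function $\chi$ depends only on these and on $u$.
\end{lemma}

\begin{proof}
Let $T=\rho/u$, with $\rho$ a small constant. On the disc $|s|\le4T$ we have
$\|L'\|\le Cu$, the inverse $L^{-1}$ is bounded, and $\|JL^{-1}\|\le C_1$.
For real $s$,
\[
\frac{d}{ds}\la w,Lw\ra=\la w,L'w\ra,\qquad
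\frac{d}{ds}\la Jw,L^{-1}Jw\ra=\la Jw,(L^{-1})'Jw\ra .
\]
Hence $\|w(s)\|$ and $\|Jw(s)\|$ change by bounded factors on $[-4T,4T]$.

Put $b=8C_1$ and $n=\lfloor2T/b\rfloor$. Following a standard
construction~\cite{Hormander}, let $\chi$ be the indicator of $[-2T,2T]$
convolved $n$ times with the uniform density on $[-b/2,b/2]$. It equals $1$
on $[-T,T]$ and vanishes outside $[-3T,3T]$. Also $\int|\chi'|\le2$ and
$|\chi^{(j)}|\le(2/b)^j$ for $j\le n$. The integrand in Eq.~(\ref{eq:Q}) is
regular because $\la Jw,w\ra=0$.

(c) Let $\mathcal U$ and $\tilde{\mathcal U}$ be the two propagators. Both
preserve $\la J\cdot,\cdot\ra$. Differentiating
$\la J\mathcal U(s',0)w,\tilde{\mathcal U}(s',s)w\ra$ with respect to $s'$
gives
\begin{equation}\label{eq:duh}
\la J(w(s)-\tilde w(s)),w\ra
=\int_0^s\la(L-\tilde L)(s')\,w(s'),\tilde{\mathcal U}(s',s)w\ra\,ds',
\end{equation}
and (c) follows.

(b) Differentiating $\la Jw(t+s),w(t)\ra$, the derivative in question is
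\[
\int\la w(s),\chi(s)y(s)\ra\,ds,\qquad y(s)=\frac{L(s)-L(0)}{s}\,w .
\]
The function $y$ is analytic on the disc and bounded by $Cu\|w\|$.
Substituting $w(s)=L^{-1}J\dot w(s)$ and integrating by parts replaces
$\chi y$ by $(JL^{-1}\chi y)'$. We do this $n$ times and obtain $2^n$ terms.
A derivative falling on $\chi$ costs $2/b$. So does a derivative falling on
the analytic factor, by Cauchy's estimate with a loss $b/2$ of radius. The
total loss is at most $T$. The integral is therefore at most
$CTu\,(4C_1/b)^n\|w\|^2\le C2^{-n}\|w\|^2$.

(a) Use the scalar product $\la\cdot,L(0)\cdot\ra$, in which $A=L(0)^{-1}J$
is skew, and put $|w|_A^2=\la w,L(0)|A|w\ra$. This form satisfies the bounds
in (a), so it suffices to compare $Q$ with it.

Let $w_0(s)$ and $Q^0$ correspond to the frozen operator $L(0)$. Then
$\la Jw_0(s),w\ra=\int\omega^{-1}\sin(\omega s)\,d\mu(\omega)$, where $\mu$
is the spectral measure of $|A|^{-1}$ in the state $w$. It is supported in
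$\omega\ge c$. Since
$\int\chi(s)\sin(\omega s)\,ds/s=\pi+O(1/\omega T)$, we get
$Q^0[w]=(\pi+O(1/T))\,|w|_A^2$.

Consider the quadratic form
\[
G_s[w]=\int_0^s\la J(w(s')-w_0(s')),w\ra\,ds' .
\]
Equation~(\ref{eq:duh}) gives $|G_s[w]|\le Cu|s|^3\|w\|^2$. On the other
hand,
\[
\int_0^sw\,ds'=\big[L^{-1}Jw\big]_0^s-\int_0^s(L^{-1})'Jw\,ds'=O(\|Jw\|),
\]
and likewise for $w_0$. Hence $|G_s[w]|\le C\|Jw\|^2$. For the symmetric
operator $G$ of this form, the two bounds read $\|G\|\le Cu|s|^3$ and
$\||A|^{-1}G|A|^{-1}\|\le C$.

The symmetric operator $|A|^{-1/2}G|A|^{-1/2}$ is similar to $G|A|^{-1}$,
whose square is the product of the two operators just bounded. Its norm
equals its spectral radius, so
$|G_s[w]|\le Cu^{1/2}|s|^{3/2}|w|_A^2$. Integrating by parts,
\[
|Q[w]-Q^0[w]|\le\int|(\chi/s)'|\,|G_s[w]|\,ds\le C\sqrt{uT}\,|w|_A^2
=C\sqrt\rho\,|w|_A^2 .
\]
We choose $\rho$ small and then $u$ small. This proves (a).
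\end{proof}

\subsection{Tail analysis}\label{sub:tail}

The polarons of Theorem~\ref{thm:ord} are not slow. In their own frame,
however, only the lattice depends on time, with a frequency $O(\eps^{-1})$.
We shall see that it acts only on the tails in wave number, whose
frequencies are of order $\eps^{-2}$. Lemma~\ref{lem:action} then applies to
these tails.

\begin{proof}[Proof of Theorem~\ref{thm:ord}]
\emph{The profile.} This step follows Ref.~\cite{BF}. Identify each sequence
with its interpolant having wave numbers $|q|\le\pi/\eps$. Translations and
phase rotations then form a group of isometries $T_\xi$ which commute with
$J$. Poisson's formula splits $H$ into a part invariant under $T_\xi$ and
\[
H_{\rm lat}=2\int\cos(2\pi x/\eps)\sum_j\re\phi_j\,G_j(\psi)\,dx .
\]
In $H_{\rm lat}$ the wave numbers add up to $\pm2\pi/\eps$, so at least two
factors have $|q|>1/\eps$. One of these is electronic, and its $L^2$ norm
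gains a factor $\eps$. Thus $H_{\rm lat}$ has norm $O(\eps)$ as a
multilinear form.

The operator $J\partial_x$ is symmetric and uniformly bounded, and it is
$O(\eps)$ on the $\phi_j$. Consider the invariant function
\[
K_p=K_1-H_{\rm lat}+p_2N+\tfrac12p_1\la J\partial_xz,z\ra .
\]
At $p=(v,v^2/4)$ its electronic quadratic part has the symbol
$(q-v/2)^2+1$ in the continuum limit. On the lattice, since
$|q-\eps^{-1}\sin\eps q|\le C\eps q^2$, the substitution
$\psi_n\to\ee^{\ii v\eps n/2}\psi_n$ turns $K_p$ into $K_1$ up to forms of
norm $O(\eps)$. So Lemma~\ref{lem:hess} holds for $K_p$ at $S_v$, with $e$
tangent to the orbit of $S_v$.

For $p$ near this value, the contraction principle solves
$\nabla K_p(Z^p)=\beta\cdot e$ with $Z^p-S_v\perp e$. Invariance under
$T_\xi$ forces $\beta=0$. The same argument works in the norm with Fourier
weight $\ee^{2a|q|}$, for a small fixed $a>0$. Indeed, the weight is
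submultiplicative, so the multilinear terms remain bounded. The transform of
$S_v$ is $O(\ee^{-|q|})$, so the residual remains $O(\eps)$. Conjugation by
the weight changes the linearization by $O(a)$, because
$|\ee^{2a(|q|-|q'|)}-1|\le2a|q-q'|\ee^{2a|q-q'|}$. Hence $Z^p$ and its
$p$--derivatives have exponentially decaying transforms.

The family $Z=T_\xi Z^p$ satisfies Eq.~(\ref{eq:R}) with $K=K_1$,
$\F=(p,0)$ and $R=-\nabla H_{\rm lat}(Z)$. Both $R$ and $\partial_\zeta R$
are $O(\ee^{-c/\eps})$. At $\xi=0$ we have $K_p''\partial_\xi Z=0$ and
$K_p''\partial_pZ=J\partial_\xi Z$. As in Sec.~\ref{sub:moving}, it follows
that $\la J\partial_\xi Z,\partial_\xi Z\ra=0$ and that
$M=\la\partial_pZ,J\partial_\xi Z\ra$ is uniformly positive. Since
$\partial N(Z^p)/\partial p_2=-M_{22}$, we obtain $N=1$ by changing $p_2$ by
$O(\eps)$ at $p_1=v$. This defines $Z_v$.

\emph{The moving frame.} Decompose $z=Z(\zeta)+w$ by Eq.~(\ref{eq:orth}).
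The calculation of Sec.~\ref{sub:stab} gives
$|\dot\zeta-\F|\le C(\|w\|^2+\ee^{-c/\eps})$. We take the constant $c$ in
the theorem so small that all exponentially small errors are below $\eta^2$.

Suppose that $\|w\|\le C_4\eta$ up to some time $t\le c\eps^2/\eta$. Then
$|p-p(0)|\le\eta$, and we can freeze $p=p(0)$ in the linear terms. Replacing
$w$ by $T_\xi^{-1}w$, Eq.~(\ref{eq:w0}) becomes
\begin{equation}\label{eq:frame}
J\dot w=(L+\Theta(X))w+O(\eta^2).
\end{equation}
Here $L\ge c$ is the constant operator $K_p''(Z^p)$ plus the rank--two term
of Eq.~(\ref{eq:L}). The Hessian of $H_{\rm lat}$ has the form
\[
\Theta(X)=\Theta_1\cos(2\pi X/\eps)+\Theta_2\sin(2\pi X/\eps),\qquad
\|\Theta_j\|\le C\eps .
\]
On vectors supported in $|q|\le1/\eps$ the $\Theta_j$ are
$O(\ee^{-c/\eps})$, since a factor $Z^p$ must then carry a large wave
number.

\emph{The tails.} Use the scalar product $\la\cdot,L\cdot\ra$ and put
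$A=L^{-1}J$. Let $\Pi$ be the spectral projection onto $|A|\le C_0\eps^2$,
that is, onto the high frequencies. We claim that for a large constant $C_0$
every $y$ with $\Pi y=0$ has an exponentially small part in $|q|\ge1/\eps$.

The vectors $y_j=A^{-j}y$ satisfy $Ly_j=Jy_{j+1}$ and
$\|y_j\|\le C(C_0\eps^2)^{-j}\|y\|$. Put $q_0=1/(2\eps)$, let $P$ project
onto $|q|\ge q_0$, and introduce the bounded weight
\[
\rho(q)=\exp\big(a\min\{(|q|-q_0)_+,\,q_0\}\big),
\]
in the manner of Combes and Thomas~\cite{CT}. On the range of $P$, the part
of $L$ diagonal in $q$ has a bounded inverse, and $\|J\|\le C\eps^2$.

The rest of $L$, say $L_1$, satisfies $\|\rho PL_1w\|\le C\eps\|\rho w\|$.
For its finite--rank terms this follows from the decay of the transforms.
Its other terms are products with components of $Z^p$, whose input or output
is electronic. They gain one derivative, hence a factor $\eps$ on the range
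of $P$, and $\rho(q)\le\rho(q')\ee^{a|q-q'|}$ handles the weight. As
$\|\rho y_j\|\le\|\rho Py_j\|+C\|y_j\|$, we obtain
\[
\|\rho Py_j\|\le C_5\eps^2\|\rho Py_{j+1}\|+C\|y_j\| ,
\]
with $C_5$ independent of $C_0$. Take $C_0=2C_5$ and iterate. The remainder
tends to zero because $\rho$ is bounded, so $\|\rho Py\|\le C\|y\|$. Since
$\rho=\ee^{aq_0}$ for $|q|\ge1/\eps$, the claim follows. In particular
$\Theta_j(1-\Pi)=O(\ee^{-c/\eps})$.

\emph{The invariant.} As $L^{-1}\Theta$ is symmetric,
Eq.~(\ref{eq:frame}) decouples into
\[
A\dot w=\big(1+\Pi L^{-1}\Theta(X)\Pi\big)w+O(\eta^2).
\]
Its linear part conserves the norm of $(1-\Pi)w$. On the range of $\Pi$ we
apply Lemma~\ref{lem:action} with time $s=t/\eps^2$, with $u=\eps$, and with
the operators
\[
\eps^{-2}A\qquad\text{and}\qquad1+\Pi L^{-1}\Theta(X+p_1\eps^2s)\Pi
\]
in the roles of $J$ and $L(s)$. The first is bounded, and so is its inverse
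by Eq.~(\ref{eq:J}). The second is $1+O(\eps)$ for complex $|s|\le1/\eps$,
and its $X$--derivative is bounded. We obtain a form $Q_X[\Pi w]$ comparable
to $\|\Pi w\|^2$, with $|\partial_XQ_X|\le C\eps^{-1}\|w\|^2$.

The sum $Q_X[\Pi w]+\la(1-\Pi)w,L(1-\Pi)w\ra$ is comparable to $\|w\|^2$,
with constants independent of $C_4$. Because $\dot X-p_1=O(\eta)$ and
$\|A^{-1}\|\le C\eps^{-2}$, its time derivative is $O(\eps^{-2}\eta^3)$. For
$c$ small in terms of $C_4$, it changes by at most $\eta^2$ in the time
$c\eps^2/\eta$. If $C_4$ was chosen large, this gives $\|w\|\le C_4\eta/2$,
and the theorem follows by continuity.
\end{proof}

\section{Conclusions}

For broad polarons, the transport mechanism found numerically in
Ref.~\cite{AHA} holds rigorously and has an exponentially large range. The
velocity is constant in the ordered chain. With disorder it follows the
potential $U$ through Eq.~(\ref{eq:law}), and the highest barrier of $U$ is
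the mobility threshold. For random sequences Eq.~(\ref{eq:Ec}) shows that
the critical disorder is not a property of the molecule alone. It is
proportional to the launching energy and decreases with the length of the
segment as $[\ln(\eps\mathcal N)]^{-1/2}$.

The results are asymptotic and we have not computed their constants. The
typical parameters of Ref.~\cite{AHA} give $\eps\approx0.29$, and we do not
claim that this value is within the range of the theorems. The initial state
must also be prepared with an accuracy inversely proportional to the
distance to be covered. A simple radial kick does not meet this condition,
and Refs.~\cite{BF,BM} allow larger perturbations on their shorter time
scales. We have not shown that the exponents are optimal.

\end{document}
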